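\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{\textbf{Oscillatory motions of point vortices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $N$ point vortices in the plane and let $D(t)$ be the diameter of their configuration. The motion is called oscillatory if $D(t)$ is unbounded but does not tend to infinity. We prove that there are circulations for which such motions exist if and only if $N\geq4$.

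For four vortices, we start from three distinct circulations whose reciprocals add up to zero, and we divide one of them in the proportion $\mu:1-\mu$. We obtain motions which are oscillatory in both time directions for every $\mu$ outside a locally finite set. The proof rests on an inclination lemma at infinity and on a splitting of separatrices, which we detect by means of winding numbers.
\end{abstract}

\section{Introduction}

In his classification of the final motions of three gravitating bodies, Chazy \cite{Ch} listed one type for which he had no example: the oscillatory motions, along which the size of the system is unbounded and yet returns infinitely often below a fixed value. The first example was found by Sitnikov \cite{Si}. The works of Alekseev \cite{Al}, McGehee \cite{McG} and Moser \cite{Mo} then explained it by the crossing of two manifolds, made of the orbits which arrive from infinity and which leave for infinity with zero limiting speed. This scheme was later carried out for the restricted circular problem in \cite{LS}, \cite{Xi} and \cite{GMS}.

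The same question arises for the point vortices of a plane ideal fluid. When the circulations have one sign, every motion is bounded. With mixed signs, two kinds of unbounded motions are classical: a neutral pair travels at constant speed, and some configurations expand self-similarly like $t^{1/2}$ (\cite{Gr}, \cite{Ar}, \cite{NS}). The latter are followed for all time by solutions of the Euler equation (\cite{Zb1}, \cite{DPMP}), and general upper bounds on the growth are given in \cite{Zb2}. Four vortices can also move chaotically \cite{Zi} or quasi-periodically \cite{Kh}. To our knowledge, no oscillatory motion was known, for any number of vortices.

We show here that oscillatory motions exist for every $N\geq4$, and never for $N\leq3$. For $N=4$ the result is not perturbative: it holds for almost all circulations satisfying
\begin{equation}\label{quadric}
\Gamma_1\Gamma_2+(\Gamma_1+\Gamma_2)(\Gamma_3+\Gamma_4)=0 .
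\end{equation}

Two vortices keep a constant distance, so the role of Kepler's parabola has to be played by three. We use a motion which lies at the threshold between periodic pulsation and self-similar expansion. This threshold was described by Leoncini, Kuznetsov and Zaslavsky \cite{LKZ1} when two circulations are equal. We then replace one of the three vortices by a tight pair, as in \cite{Kh} and \cite{IS}. The pair exchanges a little energy with the triangle, and this exchange decides whether the triangle expands forever or comes back.

The main difficulty is to show that the exchange is not identically zero. We do this without evaluating a Melnikov integral. When one circulation of the pair vanishes, that vortex becomes a passive tracer (tracers near collapse were studied numerically in \cite{LKZ2}). We show that the tracers which accompany a positive vortex in the past fill a spiral, and that those which accompany it in the future fill a spiral of the opposite sense. Some tracer must therefore change its companion. Analytic continuation in the parameters, which Xia \cite{Xi} used for the restricted three-body problem, carries the conclusion to tight pairs with finite circulations. Further vortices are finally placed near a hyperbolic stagnation point of the pair.

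All our examples satisfy one relation between the circulations, such as (\ref{quadric}). We do not know whether oscillatory motions occur for an open set of circulations, and we make no claim about their measure.

\section{A reminder on point vortices and notation}

We first recall the equations. We then describe the three-vortex motion on which the construction is based, and the effect of splitting one of its vortices.

\subsection{General definitions}

Let $z_1,\dots,z_N\in\C$ be distinct points with nonzero real circulations $\Gamma_j$. Once a factor $2\pi$ is absorbed in the time, the equations of motion are
\begin{equation}\label{vortex}
\dot z_j=i\sum_{k\neq j}\frac{\Gamma_k}{\bar z_j-\bar z_k}.
\end{equation}
They are invariant under translations and rotations, and they preserve $\sum\Gamma_jz_j$ and
$$H=\sum_{j<k}\Gamma_j\Gamma_k\log|z_j-z_k|^2,\qquad L=\sum_{j<k}\Gamma_j\Gamma_k|z_j-z_k|^2 .$$
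Complex conjugation $S$ is a reversing symmetry: if $z(t)$ is a solution, so is $\bar z(-t)$. Hence multiplying all circulations by a nonzero real number only rescales the time, up to a reflection. We set $D=\max_{j,k}|z_j-z_k|$.

\begin{definition}
A solution is oscillatory in the future if it is defined for all $t\geq0$ and
$$\limsup_{t\to+\infty}D(t)=\infty,\qquad \liminf_{t\to+\infty}D(t)<\infty .$$
Oscillation in the past is defined in the same way with $t\to-\infty$.
\end{definition}

\subsection{Three vortices and the reference solution}\label{three}

Let $Z_0,Z_1,Z_2$ be three vortices whose circulations $\gamma_j$ are distinct and satisfy $\sum1/\gamma_j=0$. After relabelling and rescaling,
$$\gamma_0=1/\beta,\quad \gamma_1=1/\alpha,\quad \gamma_2=-1,\qquad \alpha+\beta=1,\quad \alpha>\beta>0 .$$
We describe the triangle by
$$w=Z_1-Z_0,\qquad R=|w|,\qquad \sigma=(Z_2-Z_0)/w,\qquad y=\Im\sigma .$$
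Let $\rho=\sqrt{1-\alpha\beta}$, so that $\rho^2=\beta+\alpha^2$ and $\alpha<\rho<1$. We set
$$h(\sigma)=\alpha\log|\sigma|^2+\beta\log|\sigma-1|^2,\qquad g(\sigma)=\partial_\sigma h=\frac{\sigma-\alpha}{\sigma(\sigma-1)},$$
$$q(\sigma)=1-\alpha|\sigma|^2-\beta|\sigma-1|^2=\rho^2-|\sigma-\beta|^2,\qquad
a(\sigma)=\frac{i}{\alpha\beta}+\frac{i}{\bar\sigma(\bar\sigma-1)} .$$
Then $-\alpha\beta H=h(\sigma)$ and $\alpha\beta L=R^2q(\sigma)$, and (\ref{vortex}) becomes
\begin{equation}\label{triple}
R^2\,\frac{\dot w}{w}=a(\sigma),\qquad R^2\dot\sigma=\frac{i}{\alpha\beta}\,q(\sigma)\,\overline{g(\sigma)} .
\end{equation}
For the second equation, one uses the identity
$\alpha^2(\bar\sigma-1)+\beta\bar\sigma^2-\sigma\bar\sigma(\bar\sigma-1)-\alpha\beta\sigma=(\bar\sigma-\alpha)q$.

Let $\sigma_*=\beta+\rho>1$ and $h_*=h(\sigma_*)$. Near $\sigma_*$ we have
\begin{equation}\label{signs}
\Re g>0,\qquad \Im a>0,\qquad \Re a=-ky\quad\text{with}\quad k=\frac{2\Re\sigma-1}{|\sigma(\sigma-1)|^2}>0 .
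\end{equation}

\begin{lemma}\label{oval}
The level $\{h=h_*\}$ is a regular Jordan curve, on which $q>0$ except at $\sigma_*$. Near $\sigma_*$, the functions $(q,y)$ are coordinates and
\begin{equation}\label{AB}
h-h_*=-Aq+By^2,
\end{equation}
where $A$ and $B$ are positive analytic functions.
\end{lemma}

\begin{proof}
On the circle $q=0$, the function $h=\alpha\log X+\beta\log\frac{1-\alpha X}{\beta}$ is strictly concave in $X=|\sigma|^2$. The function $X$ has a nondegenerate maximum at $\sigma_*$ and its minimum at $\beta-\rho$. Moreover
$$h_*-h(\beta-\rho)=4\alpha\beta\Big(\frac{\operatorname{artanh}(\beta/\rho)}{\beta}-\frac{\operatorname{artanh}(\alpha/\rho)}{\alpha}\Big)<0 .$$
So $\sigma_*$ is the only point of the circle where $h$ is minimal, and this minimum is nondegenerate. Since $g(\sigma_*)>0$, this gives (\ref{AB}). By the minimum principle, $h>h_*$ outside the circle. Finally, $\alpha$ is the only critical point of $h$, and
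$$\tfrac12\big(h_*-h(\alpha)\big)=\alpha\log\frac{\rho+\beta}{\alpha}-\beta\log(\rho+\alpha)>\alpha\log\frac1\alpha-\beta\log(1+\alpha)>0 .$$
The level $h_*$ is therefore diffeomorphic to the large levels of $h$, which are Jordan curves.
\end{proof}

This curve meets the real axis at $\sigma_*$ and at a point $\sigma_0<0$. We call \emph{reference solution} the solution with $\sigma(0)=\sigma_0$, $R^2q=1$, $Z_0(0)=0$ and $w(0)>0$. It satisfies $Z_j(-t)=\overline{Z_j(t)}$. As $t\to\pm\infty$ we have $\sigma\to\sigma_*$, $R\to\infty$ and $\dot y\asymp R^{-4}$. Also $R^2=O(1+|t|)$ by (\ref{triple}). Together with (\ref{signs}), this yields
\begin{equation}\label{ref}
\int_\R R^{-4}\,dt<\infty,\qquad \lim_{t\to\pm\infty}\arg w(t)=\pm\infty .
\end{equation}
For small $\delta>0$, we denote by $T=T(\delta)$ the last time at which $y=-\delta$. Then $y(-T)=\delta$, and $T\to\infty$ as $\delta\to0$.

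\subsection{Splitting a vortex and convention}

Fix $\iota\in\{0,1,2\}$ and set $\gamma=\gamma_\iota$. We replace $Z_\iota$ by two vortices at $Z_\iota-\mu\zeta$ and $Z_\iota+(1-\mu)\zeta$, with circulations $(1-\mu)\gamma$ and $\mu\gamma$. Thus $Z_\iota$ is now their centre of vorticity, and $w,R,\sigma$ keep their meaning. We set
$$\kappa=\mu(1-\mu),\qquad J=|\zeta|^2,\qquad \theta=\operatorname{sgn}(\gamma)\arg(\zeta/w).$$
A \emph{state} is a point $(\sigma,R,J,\theta)$, that is, a configuration up to translation and rotation. The equations are analytic in $\mu$. At $\mu=0$ they describe three vortices and a tracer.

For $j\neq\iota$, let $d_j=Z_j-Z_\iota$ and $\Delta_j=(d_j+\mu\zeta)(d_j-(1-\mu)\zeta)$. Then
$$\frac{1-\mu}{d_j+\mu\zeta}+\frac{\mu}{d_j-(1-\mu)\zeta}=\frac1{d_j}+\frac{\kappa\zeta^2}{d_j\Delta_j}.$$
Let $\cV$ be a compact neighbourhood of the curve $\{h=h_*\}$ which avoids $0$ and $1$. For $\sigma\in\cV$ and $J/R^2$ small, we get
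\begin{equation}\label{four}
R^2\,\frac{\dot w}{w}=a+\kappa\,\overline{(\zeta/w)}^{\,2}F_1,\qquad
R^2\dot\sigma=\frac{i}{\alpha\beta}\,q\,\bar g+\kappa\,\overline{(\zeta/w)}^{\,2}F_2,
\end{equation}
where $F_1,F_2$ are real-analytic functions of $(\sigma,\zeta/w,\mu)$. Let $P$ be the primitive in $\zeta$ of $-\zeta\sum_{j\neq\iota}\gamma_j/\Delta_j$ which vanishes at $\zeta=0$. Then $P=O(J/R^2)$ and
\begin{equation}\label{pair}
\dot{\bar\zeta}=-i\,\partial_\zeta\big(\gamma\log J+2\Re P\big),\qquad \dot\theta=|\gamma|/J+O(R^{-2}).
\end{equation}
The integrals become
$$-\alpha\beta H=h(\sigma)-\alpha\beta\gamma\kappa\big(\gamma\log J+2\Re P\big),\qquad \alpha\beta L=R^2q+\gamma\rho^2\kappa J .$$
Given $J_0>0$, let $\cM$ be the level $-\alpha\beta H=h_*-\alpha\beta\gamma^2\kappa\log J_0$, $\alpha\beta L=1$. For $\kappa\neq0$ we measure the energy of the triangle by
$$E=\frac{h(\sigma)-h_*}{\alpha\beta\gamma^2\kappa}.$$
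On $\cM$ we then have
\begin{equation}\label{level}
R^2q=1-\gamma\rho^2\kappa J,\qquad E=\log(J/J_0)+2\gamma^{-1}\Re P .
\end{equation}
The first term of $\dot\sigma$ preserves $h$, so (\ref{four}) gives
\begin{equation}\label{Edot}
\dot E=O(J/R^4).
\end{equation}

\noindent\textbf{Convention.} We fix $\bar\mu\geq1$ and assume $|\mu|\leq\bar\mu$. Unless stated otherwise, the positive constants $c,C$, and those implied by $O$ and $\asymp$, depend only on $\alpha$ and $\bar\mu$. A \emph{continuum} is a nonempty compact connected metric space.

\section{Existence of oscillatory motions}

We can now state the two results.

\begin{theorem}\label{thm1}
Let $\gamma_0,\gamma_1,\gamma_2$ be distinct nonzero real numbers with $\sum1/\gamma_j=0$, and let $\gamma$ be any one of them. Consider four vortices whose circulations are $(1-\mu)\gamma$, $\mu\gamma$ and the two other $\gamma_j$. For all $\mu\in\R\setminus\{0,1\}$, with finitely many exceptions in each bounded interval, the following hold.
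\begin{enumerate}
\item There are uncountably many solutions, distinct up to rigid motions and time translations and with the same values of $H$ and $L$, which are oscillatory both in the future and in the past.
\item There is a solution which is oscillatory in the future and for which $D(t)/|t|^{1/3}$ stays between two positive constants as $t\to-\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
For every $N\geq4$ there are nonzero circulations $\Gamma_1,\dots,\Gamma_N$ for which (\ref{vortex}) has a solution that is oscillatory both in the future and in the past. For $N\leq3$ no solution is oscillatory in either direction, whatever the circulations.
\end{theorem}

\noindent\textbf{Comments.} The set of circulations which admit an oscillatory solution is the projection of a Borel set, hence measurable. By Theorem \ref{thm1} and Fubini's theorem, it contains almost every point of the quadric (\ref{quadric}). The proof also shows that no sufficiently small $\mu\neq0$ is exceptional. In Theorem \ref{thm2}, all the circulations but one can be taken positive. Along all these solutions the mutual distances are bounded away from zero.

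The proof of Theorem \ref{thm1} has six steps. We first describe the excursions of the triangle towards infinity, and then the curve of initial data which separates return from escape. In the third step we find a tracer which changes its companion. In the fourth, we deduce that the orbits arriving from infinity at the threshold cross that curve. The last two steps are an inclination lemma and a construction by nested continua.

\section{Proof of Theorem 1}\label{proof1}

Exchanging the two vortices of the pair changes $\mu$ into $1-\mu$. We may therefore assume that $\mu\in[-\bar\mu,\frac12]\setminus\{0\}$.

\subsection{Excursions}\label{exc}

Let $\mathcal B$ be a small closed disc centred at $\sigma_*$ on which (\ref{signs}) and (\ref{AB}) hold, and let $C_1=2\max B/\min A$. We consider positive parameters such that
\begin{equation}\label{adm}
\delta\leq c_0,\qquad \eta\leq1,\qquad J_0\delta\leq c_0\eta,\qquad |\kappa|\eta\leq c_0\delta^2,
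\end{equation}
where $c_0$ is a small constant. Note that $|\kappa|J_0\leq c_0^2\delta$. Let $\cF\subset\cM$ be the set defined by
$$\sigma\in\mathcal B,\qquad |y|\leq\delta,\qquad q\leq C_1\delta^2,\qquad J_0/4\leq J\leq4J_0,\qquad |E|\leq\eta ,$$
and let $\Sigma^\pm=\cF\cap\{y=\pm\delta,\ |E|\leq\eta/2\}$. The symmetry $S$ exchanges $\Sigma^-$ and $\Sigma^+$.

\begin{lemma}\label{far}
If $c_0$ is small enough, then on $\cF$ we have $J_0/3\leq J\leq3J_0$ and
\begin{equation}\label{rates}
\dot y\asymp R^{-4},\qquad \dot\theta\asymp1/J_0,\qquad \frac{d}{dt}R^2=-2ky+O(R^{-2}).
\end{equation}
A solution can leave $\cF$ only through $|y|=\delta$ or $|E|=\eta$. During a stay in $\cF$, however long, $E$ varies by at most $\eta/10$.
\end{lemma}

\begin{proof}
By (\ref{level}), $\frac12\leq R^2q\leq2$. Hence $q>0$, $R\geq c/\delta$ and $J/R^2\leq Cc_0\delta$. It follows that $|E-\log(J/J_0)|\leq1/20$, which gives the bounds on $J$. By (\ref{AB}),
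\begin{equation}\label{energy}
Aq=By^2-\alpha\beta\gamma^2\kappa E .
\end{equation}
So $q<C_1\delta^2$, and $\sigma$ is interior to $\mathcal B$. This proves the assertion on exits. The imaginary part of the second equation in (\ref{four}) reads $R^4\dot y=R^2q\Re g/(\alpha\beta)+O(|\kappa|J_0)$, so $\dot y\asymp R^{-4}$. The other two estimates follow from (\ref{four}) and (\ref{pair}). Finally $|\dot E|\leq CJ_0\dot y$ by (\ref{Edot}), so $E$ varies by at most $2CJ_0\delta\leq\eta/10$.
\end{proof}

By (\ref{energy}), $R\asymp1/\delta$ on $\Sigma^\pm$. A solution starting on $\Sigma^-$ stays in $\cF$ until it reaches $y=\delta$, and by (\ref{rates}) it cannot blow up before. We call this piece of orbit an \emph{excursion} and denote its duration by $\tau\in(0,\infty]$. Since $\dot y>0$, the map $\tau:\Sigma^-\to(0,\infty]$ is continuous. We call a point of $\Sigma^-$ \emph{returning} if $\tau<\infty$. In that case, integrating $\dot y\asymp R^{-4}$ gives
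\begin{equation}\label{size}
\max R\geq c\,\tau^{1/4}.
\end{equation}

If $\tau=\infty$, then $\int R^{-4}dt<\infty$. As $R^2$ is Lipschitz in time, $R\to\infty$. The limit of $y$ cannot be positive, by the last estimate in (\ref{rates}). We call the point \emph{parabolic} if $y\to0$, and \emph{expanding} if the limit is negative. Let $\cC^-$ be the set of parabolic points and let $\cC^+=S(\cC^-)\subset\Sigma^+$. On a parabolic excursion $E\to0$, so $|E|\leq\eta/10$ on $\cC^\pm$.

\begin{lemma}\label{types}
Set $e=\operatorname{sgn}(\kappa)E$ on $\Sigma^-$.
\begin{enumerate}
\item Points with $e>\eta/10$ are not returning. Points with $e<-\eta/10$ are returning, and $\tau$ is bounded on $\{e\leq-\eta/5\}$.
\item For each $y_1>0$ there is $R_1$ such that any excursion which meets $\{y<-2y_1,\ R>R_1\}$ is expanding.
\end{enumerate}
In particular, the returning points and the expanding points form two open subsets of $\Sigma^-$.
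\end{lemma}

\begin{proof}
If $e>\eta/10$, then $\kappa E>0$ during the whole excursion, and (\ref{energy}) forbids $y=0$. If $e<-\eta/10$, then (\ref{energy}) gives $q\geq c|\kappa|(|e|-\eta/10)$. So $R$ is bounded, and $\dot y$ is bounded below.

For the second item, take $R_1$ large. As long as $y\leq-y_1$ and $R\geq R_1$, we have $dR^2/dt\geq cy_1$. During that time $y$ increases by at most $C\int_0^\infty(R_1^2+cy_1t)^{-2}dt<y_1$. Hence $y$ never reaches $-y_1$.
\end{proof}

\subsection{The parabolic curves}

The next proposition is a form of McGehee's theorem \cite{McG}. We give a proof because we need the dependence on the parameters.

\begin{prop}\label{curve}
The set $\cC^-$ is an embedded real-analytic closed curve. It does not depend on $\eta$ and, for fixed $\delta$, it depends analytically on $(\mu,J_0)$.
\end{prop}

\begin{proof}
Let $x=1/R$. In this proof, constants may depend on $(\mu,J_0)$, locally uniformly.

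\smallskip\noindent$\bullet$ Consider a solution which stays in $\cF$ and along which $(x,y)\to0$. By (\ref{rates}), $d(x^2)/d|y|=p|y|+O(x^2)$ with $p\asymp1$. Gronwall's lemma then gives
\begin{equation}\label{cone}
x\asymp|y|
\end{equation}
during its whole stay in $\cF$. Hence $x$ is strictly decreasing once it is small. In negative time $\dot y$ is bounded below, so the solution comes from a point of $\cC^-$.

\smallskip\noindent$\bullet$ Since $\kappa\neq0$, equations (\ref{level}) determine $q$ and $J=J_0+O(x^2+y^2)$ as analytic functions of $(x,y,\theta,\mu,J_0)$ near $x=y=0$. We take $\theta$ as the independent variable. By (\ref{four}) and (\ref{pair}),
$$x'=x^3\big(a_0y+O(x^2+y^2)\big),\qquad y'=x^4\big(b_0+f(\theta)+O(|x|+|y|)\big).$$
Here $a_0,b_0>0$, the function $f$ is a combination of $\cos2\theta$ and $\sin2\theta$, and the remainders are analytic. Multiplying $x$ and $y$ by positive constants, we may assume $a_0=b_0=1/3$. Let $F$ be the primitive of $f$ with zero mean, and set $\xi=x^{-3}$ and $u=1+y/x-x^3F(\theta)$. For bounded $u$,
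\begin{equation}\label{xiu}
\xi'=1-u+O(x),\qquad \xi u'=\tfrac13u(2-u)+O(x),
\end{equation}
where each $O(x)$ is $x$ times an analytic function of $(x,u,\theta,\mu,J_0)$.

\smallskip\noindent$\bullet$ We look for a solution with $\xi=\xi_0$ at $\theta=\theta_0$. Put $s=\xi_0+\theta-\theta_0$ and $\xi=s(1+\psi)$. The second equation becomes $su'=\frac23u+Q$, with $Q=O(|u|^2+|u\psi|+|x|)$. The solutions for which $u$ and $\psi$ stay small are the fixed points of
$$\psi(s)=\frac1s\int_{\xi_0}^s\big(-u+O(x)\big)\,ds_1,\qquad u(s)=-s^{2/3}\int_s^\infty s_1^{-5/3}Q\,ds_1 .$$
Equip the pairs of bounded continuous complex functions on $[\xi_0,\infty)$ with the norm $\max(\frac12\|\psi\|_\infty,\|u\|_\infty)$. On the ball of radius $r$, the two components have Lipschitz constants $\frac12+O(\xi_0^{-1/3})$ and $O(r+\xi_0^{-1/3})$, and the image of $0$ is $O(\xi_0^{-1/3})$. For $r$ small and then $\xi_0$ large, we get a contraction of this ball. This remains true for complex $(\theta_0,\mu,J_0)$ close to real values. The fixed point is therefore analytic in $(\theta_0,\mu,J_0)$. For real parameters it is real, and $(x,y)\to0$ along it.

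\smallskip\noindent$\bullet$ Conversely, a parabolic excursion crosses $\xi=\xi_0$ exactly once. By (\ref{cone}), from then on $u$ is bounded and $u\leq1$. Suppose that $|u|\geq r$ at some such time. For $\xi_0$ large, (\ref{xiu}) then gives $|u|'\geq cr/\xi$ at all later times. This is impossible, because $\xi'$ is bounded and so $\int d\theta/\xi=\infty$. Thus $|u|<r$. The same argument with $r/2$ in place of $r$, and the first integral equation, give $|\psi|\leq2r$. The excursion is therefore one of the solutions just constructed.

The parabolic excursions thus meet $\{\xi=\xi_0\}$ along an analytic graph over $\theta_0\in\R/2\pi\Z$. The flow is transverse to $\{\xi=\xi_0\}$ along this graph and to $\Sigma^-$, and it carries the graph onto $\cC^-$.
\end{proof}

By (\ref{cone}) and (\ref{rates}), $dR^2/dt\asymp1/R$ at the end of a parabolic excursion. Hence $R\asymp t^{1/3}$ as $t\to\infty$.

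\subsection{A tracer which changes its companion}

In this section $\mu=0$, and $(Z_j(t))$ is the reference solution. A tracer obeys $\dot z=i\sum\gamma_j/(\bar z-\bar Z_j)$. Near $Z_j$, the derivative of $\log|z-Z_j|$ is bounded, so a tracer never hits a vortex. Let $\Phi_t$ be the flow of the tracers from time $0$ to time $t$, extended by $\Phi_t(Z_j(0))=Z_j(t)$. It is an area-preserving homeomorphism of $\C$. We set
$$A_j^\pm=\{z\in\C\,;\ \Phi_t(z)-Z_j(t)\text{ is bounded as }t\to\pm\infty\}.$$
The three sets $A_j^-$ are disjoint, and $A_j^+$ is the conjugate of $A_j^-$.

\begin{lemma}\label{attached}
Each $A_j^\pm$ is open, connected and unbounded. The bound in its definition is locally uniform in $z$.
\end{lemma}

\begin{proof}
Let $\zeta=\Phi_t(z)-Z_j(t)$. Equation (\ref{pair}), with $\iota=j$ and $\mu=0$, is Hamiltonian. So $\gamma_j\log|\zeta|^2+2\Re P$ varies only through the motion of the vortices, and its derivative is $O(|\zeta|^2R^{-4})$. Recall that $P=O(|\zeta|^2R^{-2})$. By (\ref{ref}), for each $r>0$ there is a time $t_r$ such that, if $|\zeta(t_0)|<r$ for some $t_0\geq t_r$, then $|\zeta(t)|<2r$ for all $t\geq t_0$. Therefore $A_j^+$ is the union of the sets
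$$\Phi_{t}^{-1}\big(\{z\,;\ |z-Z_j(t)|<r\}\big),\qquad r>0,\quad t\geq t_r .$$
Each of them is open and connected, contains $Z_j(0)$, and has area $\pi r^2$.
\end{proof}

\begin{lemma}\label{spiral}
Let $p\in\{0,1\}$. On $A_p^-$ there is a continuous determination $\chi_0$ of $\arg(z-Z_2(0))$, and $\chi_0(z)\to-\infty$ as $z\to\infty$ in $A_p^-$.
\end{lemma}

\begin{proof}
Let $\omega(t)=(\Phi_t(z)-Z_2(t))/w(t)$. A direct computation gives
$$R^2\dot\omega=-i\bar\omega\Big(\frac{\gamma_0}{\bar\sigma(\bar\sigma+\bar\omega)}+\frac{\gamma_1}{(\bar\sigma-1)(\bar\sigma-1+\bar\omega)}\Big)-\frac{i}{\bar\omega}-a(\sigma)\,\omega .$$
Choose $T_0$ such that, for $t\leq-T_0$, we have $\Im a>0$ and the arguments of $\sigma$ and $\sigma-1$ lie in $(-\pi/4,\pi/4)$. If $\omega$ is real and positive at such a time, the two fractions in the bracket have positive real parts. Hence $\Im(\dot\omega/\omega)<0$. In other words, before time $-T_0$ the argument of $\omega$ can cross $2\pi\Z$ only downwards.

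For $z\in A_p^-$, the function $\omega(t)$ tends to the negative number $p-\sigma_*$ as $t\to-\infty$, locally uniformly in $z$. Let $\chi_t(z)$ be the continuous argument of $\omega(t)$ which tends to $\pi$. It is continuous in $z$, and $\chi_t\leq3\pi$ for $t\leq-T_0$. Since $w(0)>0$, $\chi_0$ is an argument of $z-Z_2(0)$.

Fix $t\leq-T_0$ and let $z\to\infty$. The tracer hardly moves during $[t,0]$, so $\chi_0(z)-\chi_t(z)$ tends to $\arg w(t)-\arg w(0)$. Thus $\limsup\chi_0\leq3\pi+\arg w(t)-\arg w(0)$. We conclude by letting $t\to-\infty$ and using (\ref{ref}).
\end{proof}

\begin{prop}\label{exchange}
For each $\iota\in\{0,1,2\}$ there is $j\neq\iota$ such that $A_\iota^-\cap A_j^+\neq\emptyset$.
\end{prop}

\begin{proof}
By conjugation, it suffices to show that $A_2^-$ meets $A_p^+$ for $p=0,1$. Take a circle centred at $Z_2(0)$ and enclosing $Z_p(0)$, so large that $\chi_0<\chi_0(Z_p(0))-\pi$ at its points in $A_p^-$. By Lemma \ref{attached}, there are a path $\ell$ in $A_p^-$ from $Z_p(0)$ to the circle, and a path $\ell_2$ in $A_2^-$ from $Z_2(0)$ to the circle. We stop both at their first point on the circle.

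Travel along the conjugate path $\bar\ell$ backwards and then along $\ell$. The argument of $z-Z_2(0)$ decreases by more than $2\pi$. Suppose that $\ell_2$ meets neither $\ell$ nor $\bar\ell$. We can then close our path by an arc of the circle which avoids the endpoint of $\ell_2$. The resulting loop has nonzero winding number around $Z_2(0)$. But $Z_2(0)$ is joined to infinity in the complement of the loop, by $\ell_2$ followed by a radial half-line. This is a contradiction. Since $A_2^-$ and $A_p^-$ are disjoint, $\ell_2$ meets $\bar\ell\subset A_p^+$.
\end{proof}

\subsection{The passage map and the splitting}\label{passage}

Let $\zeta_1(t)$ be the position, relative to $Z_\iota(t)$, of the tracer given by Proposition \ref{exchange}. Then $|\zeta_1(t)|\to\infty$ as $t\to+\infty$. Choose $J_b$ such that $|\zeta_1(t)|^2\leq J_b/5$ for $t\leq0$. We now fix $\delta$ once and for all, so that
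$$\delta\leq c_0,\qquad J_b\delta\leq c_0,\qquad |\zeta_1(T)|^2>5J_b .$$

Suppose that a solution starts on $\Sigma^+$ and that its $(\sigma,R)$ follows closely the reference solution from time $-T$ to time $T$. It then crosses $y=-\delta$ transversally after a time close to $2T$. We call this piece of orbit a \emph{passage}, and we denote by $G$ the map from its initial state to its final state. The map $G$ is analytic in the state and in $(\mu,J_0)$. We use it in two ranges of parameters.

\smallskip\noindent\textbf{Weak vortex.} Let $\eta=1$, let $J_0$ vary in a compact subinterval of $(0,J_b]$, and let $|\mu|$ be small. Then (\ref{adm}) holds. As $\mu\to0$, the values of $(\sigma,R)$ on $\Sigma^+$ converge to those of the reference solution at time $-T$, while $J_0/3\leq J\leq3J_0$. Tracers have no collisions. So $G$ is defined on $\Sigma^+$ for small $\mu$, and it is uniformly approximated by the flow of the tracers from $-T$ to $T$.

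\smallskip\noindent\textbf{Tight pair.} Let $\mu$ be arbitrary in $[-\bar\mu,\frac12]\setminus\{0\}$. We fix $\eta$ small, and then $J_a\leq J_b$ small compared with $\eta$, both independent of $\mu$. Let $0<J_0\leq J_a$. Then (\ref{adm}) holds. On $\Sigma^+$, $(\sigma,R)$ is within $O(\eta+J_0)$ of its reference value, and (\ref{four}) differs from (\ref{triple}) by $O(J_0)$; here the constants depend on $\delta$. By Gronwall's lemma, (\ref{level}) and (\ref{Edot}), the map $G$ is defined on $\Sigma^+$. During a passage $J_0/3\leq J\leq3J_0$, and $E$ varies by at most $\eta/100$. Moreover $(E,\theta)$ are global coordinates on $\Sigma^-$, which is therefore an annulus. Indeed $E$ determines $q$, and (\ref{level}) then determines $J/J_0$ and $R$ by the implicit function theorem.

\begin{prop}\label{split}
For all but finitely many $\mu\in[-\bar\mu,\frac12]\setminus\{0\}$, there are arbitrarily small $J_0$ such that $G(\cC^+)\neq\cC^-$.
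\end{prop}

\begin{proof}
$\bullet$ We start with a weak vortex and $J_0=J_b$. At time $T$, consider the half-line $\{s\zeta_1(T)\,;\ s\geq1\}$, on which $J>5J_b$. Pull it back to time $-T$ by the flow of the tracers. We get a path from $\zeta_1(-T)$ to infinity. It contains a subpath which crosses the annulus $J_b/3\leq J\leq3J_b$.

At $\mu=0$ the equations of $\cM$ are $h=h_*$ and $R^2q=1$. For small $\mu$, the implicit function theorem therefore solves them for $(q,R)$ when $y=\delta$ and $(J,\theta)$ are given. This lifts our subpath to $\cM\cap\{y=\delta\}$. Along the lift, $E$ runs from below $-1$ to above $1$. Hence a part of the lift joins $E=-\frac12$ to $E=\frac12$ in $\Sigma^+$. By Lemma \ref{types} applied to its image under $S$, this part meets $\cC^+$. For small $\mu$, the image of the intersection point under $G$ has $J>4J_b$, so it is not on $\cC^-$.

\smallskip\noindent$\bullet$ Next, let one parameter vary in an interval on which $G(\cC^+)$ and $\cC^-$ are defined. They are analytic families of embedded closed curves, by Proposition \ref{curve}. We claim that the set of parameters where they coincide is either the whole interval or has no accumulation point in it. At an accumulation point the curves coincide. For nearby parameters, the squared distance from the current point of $G(\cC^+)$ to $\cC^-$ is analytic, and so it vanishes identically. The set of accumulation points is thus open and closed, which proves the claim.

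\smallskip\noindent$\bullet$ Choose $\mu_0>0$ so that, for $0<|\mu|\leq\mu_0$, the first step applies and $G$ is defined for all $J_0\in[J_a/2,J_b]$. For each such $\mu$, the curves differ for all but finitely many $J_0$ in this interval. Pick $J_0\in[J_a/2,J_a]$ for which they differ at both $\mu=\mu_0$ and $\mu=-\mu_0$. We are now in the range of a tight pair. By the claim, at this $J_0$ the curves differ for all but finitely many $\mu$ in $[-\bar\mu,-\mu_0]\cup[\mu_0,\frac12]$. Thus, apart from finitely many $\mu$, they differ for some $J_0\leq J_a$. A last application of the claim, on $(0,J_a]$, ends the proof.
\end{proof}

For the rest of Section \ref{proof1}, we fix such a $\mu$ and such a $J_0\leq J_a$, with $\eta$ as for a tight pair.

\begin{lemma}\label{both}
There are $x_1,x_2\in\cC^+$ such that $G(x_1)$ is returning and $G(x_2)$ is expanding.
\end{lemma}

\begin{proof}
By Lemma \ref{types}, the Jordan curve $\cC^-$ separates the two boundary circles of $\Sigma^-$. One of its sides is the set of returning points and the other is the set of expanding points. Let $W$ be either side, and suppose that $G(\cC^+)$ misses $W$.

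The map $I=G\circ S$ sends $\cC^-$ onto $G(\cC^+)$ and changes $E$ by at most $\eta/100$. By reversibility, $I\circ I$ is the identity on $\{|E|<\eta/5\}$. The set $W_0=W\cap\{|E|<\eta/5\}$ is connected, and its closure contains $\cC^-$. As $W_0$ misses $I(\cC^-)$, the connected set $I(W_0)$ misses $\cC^-$. It meets $W$, as one sees from the points of $W_0$ where $|E|$ is close to $\eta/5$. So $I(W_0)\subset W$, and $I(\cC^-)\subset W\cup\cC^-$. It follows that $I(\cC^-)\subset\cC^-$, and applying $I$ gives equality. This contradicts the choice of $J_0$.
\end{proof}

\subsection{An inclination lemma}\label{incl}

We now show that long excursions end near $\cC^+$, and that a connected family of them spreads along the whole of this curve. This is a topological substitute for the inclination lemma at infinity of \cite{Mo}.

\begin{lemma}\label{near}
Let $U$ be a neighbourhood of $\cC^+$ in the space of states. Every excursion of finite and sufficiently long duration ends in $U$.
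\end{lemma}

\begin{proof}
Consider returning excursions with durations $\tau_n\to\infty$. By Lemma \ref{types}, for large $n$ they start with $|E|\leq\eta/5$, so they end in the compact set $\Sigma^+$. Let $x$ be a limit of their endpoints. The reversed excursions have the same durations, and their initial states converge to $Sx$ along a subsequence. The point $Sx$ is not returning, since $\tau_n\to\infty$. It is not expanding either, since item 2 of Lemma \ref{types} would then apply to the reversed excursions. Hence $Sx\in\cC^-$.
\end{proof}

\begin{prop}\label{lambda}
There are $\tau_0$ and $\Theta$ with the following property. Consider a continuous family of excursions with $\tau_0\leq\tau<\infty$, indexed by a continuum. Each of them is followed by a passage which ends on $\Sigma^-$. Suppose that $\theta$ has, at the end of the excursions, a continuous real determination whose oscillation exceeds $\Theta$. Then one of these passages ends at a returning point, and another at an expanding point.
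\end{prop}

\begin{proof}
The solution through $x_1$ completes a passage and an excursion in finite time. The solution through $x_2$ reaches in finite time one of the open sets of item 2 of Lemma \ref{types}. Both properties hold in neighbourhoods $U_1$ of $x_1$ and $U_2$ of $x_2$.

Take a tubular neighbourhood $U$ of $\cC^+$ in the space of states, with projection $\Pi:U\to\cC^+$. We choose it so thin that $\Pi^{-1}(x_i)\subset U_i$, that $\Pi$ changes $\theta$ by less than $1$, and that the passages starting in $U$ end at states which satisfy the inequalities defining $\Sigma^-$. Lemma \ref{near} provides $\tau_0$ such that all the excursions of the family end in $U$.

Let $V$ be the total variation of $\theta$ along $\cC^+$, and let $\Theta=V+2$. Suppose that the projections of the endpoints miss $x_i$. They then lie on the arc $\cC^+\setminus\{x_i\}$, where $\theta$ has a continuous determination with oscillation at most $V$. By connectedness, the given determination has oscillation at most $\Theta$, contrary to the assumption. So the endpoints meet both $U_1$ and $U_2$.
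\end{proof}

\subsection{Nested continua and end of the proof}\label{nested}

We use the following consequence of the cut wire theorem \cite[Chapter V]{Na}: if a continuous real function on a continuum takes two values $b_1<b_2$, then it maps some subcontinuum onto $[b_1,b_2]$.

Let $K$ be a continuum of initial data, on which $\theta$ has a continuous real determination. We continue this determination along the solutions. We say that $K$ is \emph{good of order $n$} if its solutions complete $n$ excursions, each followed by a passage, and then lie on $\Sigma^-$ at a time depending continuously on the initial datum, some at returning points and some at non-returning points.

Let $K$ be good of order $n$. The duration $\tau$ of the next excursion is continuous on $K$, and it takes a finite value and the value $\infty$. It therefore takes all large values. Fix a large $b_1\geq\max(\tau_0,n)$. For each $b_2>b_1$ there is a subcontinuum $K'$ with $\tau(K')=[b_1,b_2]$. At the start of this excursion, $\theta$ is bounded on $K$. During the excursion it increases by an amount $\asymp\tau/J_0$. If $b_2$ is large, its oscillation on $K'$ at the end of the excursion exceeds $\Theta$. By Proposition \ref{lambda}, $K'$ is good of order $n+1$. Starting again with a new $b_1$ larger than $b_2$, we get a second such subcontinuum, disjoint from $K'$.

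A continuum which is good of order $0$ thus contains a binary tree of nested good continua. Every branch has a nonempty intersection. A solution starting in this intersection performs infinitely many excursions and passages, so it is defined for all $t\geq0$. Its diameter is $O(1/\delta)$ each time it crosses $\Sigma^-$, and is unbounded by (\ref{size}). It is therefore oscillatory in the future.

It remains to choose the continuum of order $0$.

\smallskip\noindent$\bullet$ For $E\in[-\eta/4,\eta/4]$, let $\sigma$ be the real point near $\sigma_0$ with this value of $E$. Take $\theta=0$, and solve (\ref{level}) for $J$ and $R$. We get a path of configurations in $\cM$, which we place on the real axis. As in Section \ref{passage}, their solutions reach $\Sigma^-$ after a time close to $T$, and $E$ varies by at most $\eta/100$. By Lemma \ref{types}, the path is good of order $0$. These solutions satisfy $z(-t)=\bar z(t)$, so those which are oscillatory in the future are also oscillatory in the past. There are uncountably many of them, and each orbit meets the path at most countably many times. This proves item 1.

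\smallskip\noindent$\bullet$ By Lemma \ref{both}, the curve $G(\cC^+)$, parametrized by a closed interval, is also good of order $0$. The past of each of its solutions consists of a reversed parabolic excursion and a passage. This proves item 2.

Since $\bar\mu$ is arbitrary, the proof of Theorem \ref{thm1} is complete.\qed

\section{Proof of Theorem 2}

The case $N=4$ follows from Theorem \ref{thm1}.

\subsection{At most three vortices}

For $N\leq2$ the diameter is constant. For $N=3$, let $r_j$ be the squared length of the side opposite to $z_j$. The sums $\sum r_j/\Gamma_j$ and $\sum(\log r_j)/\Gamma_j$ are conserved. Along an oscillatory solution one side, say $r_1$, takes every large value $b$ infinitely often.

When $r_1=b$, the point $(r_2,r_3)$ lies on a line $r_2/\Gamma_2+r_3/\Gamma_3=b'$. We choose $b$ so that $b'\neq0$. On this line, the derivative of the second sum with respect to $r_2$ is $(1/r_2-1/r_3)/\Gamma_2$, which vanishes at most once. So there are at most two possible values of $(r_2,r_3)$, and at most four oriented triangles. One of them occurs twice. The diameter is then periodic, hence bounded, which is a contradiction.

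\subsection{A hyperbolic cluster}

Let $m=N-4\geq1$. We take $\iota=0$, so that $\gamma>0$, and we fix $\mu\in(0,\frac12]$ as in Proposition \ref{split}. We replace $Z_0$ by a cluster of $m+2$ vortices. Two of them, $z'$ and $z'+\zeta$, have circulations $(1-\mu)(1-m\nu)\gamma$ and $\mu(1-m\nu)\gamma$. The others, $z'+u_j\zeta$ for $1\leq j\leq m$, have circulation $\nu\gamma$, where $\nu>0$ is small. We let $Z_0$ be the centre of vorticity of the cluster, and we define the state $(\sigma,R,J,\theta)$ and the function $E$ as before.

In the time $s$ given by $ds=\gamma\,dt/J$, and for $u_j$ in a compact subset of $\C\setminus\{0,1\}$,
$$\frac{du_j}{ds}=X(u_j)+i\nu\sum_{l\neq j}\frac1{\bar u_j-\bar u_l}+\epsilon(u_j),\qquad
X(u)=i\Big(\frac{1-\mu}{\bar u}+\frac{\mu}{\bar u-1}+\mu-u\Big).$$
The function $\epsilon$ depends on the configuration but not on $j$, and it is $O(\nu+J/R^2)$ in the $C^1$ norm. From here on, constants may depend on $\mu$ and $m$.

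By the intermediate value theorem, $X$ has a zero $u_*\in(0,1)$. At this point
$$DX(u_*)v=-i(\lambda\bar v+v),\qquad \lambda=\frac{1-\mu}{u_*^2}+\frac{\mu}{(1-u_*)^2}>1 .$$
Write $u_j=u+\sqrt\nu\,\xi_j$ with $\sum\xi_j=0$. For bounded $\xi$, and up to errors $O(\sqrt\nu+J/R^2)$,
\begin{equation}\label{cluster}
\frac{du}{ds}=X(u),\qquad \frac{d\xi_j}{ds}=DX(u)\xi_j+i\sum_{l\neq j}\frac1{\bar\xi_j-\bar\xi_l}.
\end{equation}
Let $\xi^*$ minimize $\frac{\lambda+1}2\sum\xi_j^2-\sum_{j<l}\log(\xi_l-\xi_j)$ over the real points $\xi_1<\dots<\xi_m$; this is the classical equilibrium of Stieltjes. Then $\sum\xi_j^*=0$, and $(u_*,\xi^*)$ is an equilibrium of (\ref{cluster}).

The linearization at this point is block triangular. Its diagonal blocks have the form $v\mapsto-i(M\bar v+v)$, with $M=\lambda$ and $M=\lambda+\Lambda$, where $(\Lambda v)_j=\sum_{l\neq j}(v_j-v_l)/(\xi_j^*-\xi_l^*)^2$. The matrix $\Lambda$ is real, symmetric and nonnegative. The square of each block is $M^2-1$, which is positive definite. The equilibrium is therefore hyperbolic.

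Let $v=(u-u_*,\xi-\xi^*)$, and let $v^u,v^s$ be its unstable and stable components. Conjugation reverses (\ref{cluster}). It therefore exchanges the unstable and stable spaces, which both have real dimension $m$. We take an adapted Euclidean norm on the first and carry it to the second by conjugation. The real vectors are those with $v^s=\overline{v^u}$. We set
$$\cD=\{|v^u|\leq r,\ |v^s|\leq2r\},\qquad \cO=\{\sigma\in\operatorname{int}\cV,\ J<c_1R^2\}.$$
For $r$ small, and then $c_1$ and $\nu$ small, the following holds whenever the state is in $\cO$ and $v\in\cD$. The derivative of $|v^u|$ is positive if $|v^u|=r$, and the derivative of $|v^s|$ is negative if $|v^s|=2r$.

By Proposition \ref{split}, we can now fix $J_0\leq J_a$ such that $G(\cC^+)\neq\cC^-$, and so small that all excursions and passages lie well inside $\cO$. Only $\nu$ remains to be chosen.

\subsection{End of the proof}

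Take the path of collinear configurations of Section \ref{nested}. We keep $Z_0,Z_1,Z_2$ and $\zeta$, and we let $v$ be any real vector with $|v^u|\leq r$. This gives collinear configurations of $N$ vortices, parametrized by $Y=[-\eta/4,\eta/4]\times B^m$, where $B^m=\{|v^u|\leq r\}$.

\begin{lemma}\label{waz}
There is a continuum $K\subset Y$, which meets both ends $\{\pm\eta/4\}\times B^m$, whose solutions satisfy $v\in\cD$ for as long as their state remains in $\cO$.
\end{lemma}

\begin{proof}
We use the method of Wa\.zewski \cite{Wa}. Let $Y_1$ be the set of data whose solution reaches $|v^u|=r$ while its state has not yet left $\cO$. This is the only way for $v$ to leave $\cD$ during that time. By transversality, $Y_1$ is open in $Y$, and the value $\phi$ of $v^u$ at the first such time is continuous on $Y_1$. On $[-\eta/4,\eta/4]\times\partial B^m$, the map $\phi$ is the projection onto $\partial B^m$.

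Consider the map $\min(1,\operatorname{dist}(\cdot,Y\setminus Y_1))\,\phi$, extended by $0$ outside $Y_1$. It is continuous, it vanishes exactly on $Y\setminus Y_1$, and it has degree one on each slice $\{E\}\times B^m$. By the continuation theorem of Leray and Schauder \cite{LSc}, a continuous map $[b_1,b_2]\times B^m\to\R^m$ with no zero on $[b_1,b_2]\times\partial B^m$ and with nonzero degree on a slice has a continuum of zeros joining the two ends. This gives $K$.
\end{proof}

We now apply the construction of Section \ref{proof1} to the solutions starting in $K$. For them, $\cF$ and $\Sigma^\pm$ are defined by the same inequalities as before, without reference to $\cM$. Let $v\in\cD$, $J_0/4\leq J\leq4J_0$, and let the state be in $\cO$. We expand the field of the cluster around its centre of vorticity, so that the dipole term vanishes. This gives two comparisons with the system of four vortices, uniformly in $R$.

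\smallskip\noindent$\bullet$ The right-hand sides of (\ref{four}) change by $O(\nu J/R^2)$, and $\dot\zeta/\zeta$ changes by $O(\nu/J)$.

\smallskip\noindent$\bullet$ The integrals $H$ and $L$ differ from their four-vortex expressions by $o(1)$ as $\nu\to0$; the mutual energy of the small vortices is $O(\nu^2|\log\nu|)$. Since the initial states are in $\cM$, both identities in (\ref{level}) hold up to $o(1)$, uniformly in time.

\smallskip
The proofs of Lemmas \ref{far} and \ref{types} use only (\ref{AB}), the bounds on the remainders in (\ref{four}) and (\ref{pair}), and the identities (\ref{level}) up to a small fixed error. These lemmas and (\ref{size}) therefore hold for our solutions when $\nu$ is small, with constants independent of $\nu$. In particular the state stays in $\cO$ during an excursion, and so $v$ stays in $\cD$ by Lemma \ref{waz}.

On bounded time intervals, the states converge to solutions of the four-vortex problem as $\nu\to0$. We repeat the proof of Lemma \ref{near} with sequences $\nu_n\to0$ and $\tau_n\to\infty$. The limit $x$ now belongs to $\cM$, and $Sx$ is neither returning nor expanding for the four-vortex problem, for the same two reasons. Hence, given $U$, there are $\nu_0$ and $\tau_0$ such that all excursions with $\nu\leq\nu_0$ and $\tau_0\leq\tau<\infty$ end in $U$.

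The rest of the proof of Proposition \ref{lambda} concerns a bounded time interval and open conditions. So that proposition holds for small $\nu$, with the curve $\cC^+$ and the points $x_1,x_2$ of the four-vortex problem. During a passage the state stays in $\cO$, and $v$ again stays in $\cD$.

Finally, $K$ is good of order $0$ for small $\nu$, because it meets both ends of $Y$. Section \ref{nested} then provides a solution which is oscillatory in the future. Its initial configuration is collinear, so it is also oscillatory in the past. This completes the proof of Theorem \ref{thm2}.\qed

\end{document}
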